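\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[cor]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\overline{H}}

\title{Failure of quasi-convexification for Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Qian--Tran--Yu conjectured that a coercive radial Hamiltonian has a quasiconvex effective Hamiltonian once a large enough multiple of a nonconstant periodic potential is added to it. We construct smooth potentials which disprove this in every dimension $d\ge2$, and we determine which generic piecewise monotone profiles satisfy the conjecture.
\end{abstract}
\maketitle

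\section{Introduction}

The effective Hamiltonian of Lions--Papanicolaou--Varadhan~\cite{LPV} is defined implicitly, and little is known about its shape without convexity. One of the few patterns to have emerged is that a strong potential erases nonconvexity. Armstrong--Tran--Yu showed that the effective Hamiltonian becomes quasiconvex when the potential has large oscillation, both for $(|p|^2-1)^2$ in every dimension~\cite{ATY1} and for general Hamiltonians in one dimension~\cite{ATY2}. Qian--Tran--Yu~\cite{QTY} called this effect quasi-convexification. They proved it for a class of radial Hamiltonians by means of min-max formulas, observed it numerically outside that class, and conjectured that it occurs for every coercive radial Hamiltonian. The simplest case left open is a profile which rises from its minimum at the origin, falls into a second, shallower well, and rises again.

We show here that the conjecture is false in every dimension $d\ge2$, already in that simplest case. The use of highways comes from Cooperman's examples of slow homogenization~\cite{Cooperman}, which build on Hedlund's metric~\cite{Hedlund}. There, a large running cost confines the minimizing player to a network of highways, and an opponent's choices on the highways make microscopic costs visible. In our examples two highways cross, and a subsolution can raise the cost of one only by giving up a fixed amount on the other. We argue with subsolutions rather than strategies.

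Let $\varphi\colon[0,\infty)\to\R$ be continuous, with $\varphi(s)\to\infty$ as $s\to\infty$, and let $V\colon\R^d\to\R$ be continuous and $\Z^d$-periodic. For $k>0$ and $p\in\R^d$, the effective Hamiltonian $\Hb_k(p)$ is the unique constant for which the cell problem
\[
    \varphi(|p+Dv|)-kV(x)=\Hb_k(p)\qquad\text{in $\R^d$}
\]
has a periodic viscosity solution. The conjecture of~\cite{QTY} states that, if $V$ is not constant, then $\Hb_k$ is quasiconvex for all sufficiently large $k$; that is, all of its sublevel sets are convex.

\begin{thm}\label{thm:main}
Let $d\ge2$. Suppose that $\varphi$ is nondecreasing near infinity, and that there are $0<a<b$ and $m\in\R$ such that
\begin{equation}\label{well}
    \varphi(a)=\varphi(b)=m,\qquad \varphi>m\ \text{ on $(a,\infty)\setminus\{b\}$},\qquad \varphi<m\ \text{ on some interval $(a',a)$}.
\end{equation}
Then there is a nonconstant $\Z^d$-periodic $V\in C^\infty(\R^d)$ such that, for every sufficiently large $k$, the function $\Hb_k$ is not quasiconvex.
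\end{thm}

For instance, the theorem applies to $\varphi(s)=\min\{s,|s-3|+1\}$. The next result goes in the other direction. It is much easier, and it extends the positive results for radial Hamiltonians in~\cite{ATY1,QTY}.

\begin{thm}\label{thm:positive}
Suppose that $\varphi$ attains its minimum at $s_*$ and is nondecreasing on $[s_*,\infty)$. Then $\Hb_k$ is quasiconvex whenever $k\osc V\ge\max_{[0,s_*]}\varphi-\varphi(s_*)$.
\end{thm}

\begin{cor}\label{cor:dichotomy}
Let $d\ge2$. Suppose that $[0,\infty)$ is a finite union of intervals on which $\varphi$ is strictly monotone, and that the local minima of $\varphi$ have distinct values. Then the conjecture holds for $\varphi$ and all nonconstant $V$ if and only if the last local minimum of $\varphi$ is its global minimum.
\end{cor}

Our potentials vanish to infinite order at a minimum point. We do not decide whether the conjecture holds for analytic or Morse potentials.

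\section{Examples of persistent nonconvexity}

We begin with some standard facts about subsolutions; see Tran~\cite{Tran} for background. It is convenient to allow $V$ to be periodic under an arbitrary lattice $\Gamma$. We always normalize $\min V=0$.

\begin{defn}
A Lipschitz function $u$ has \emph{slope} $p$ if $u(x)-p\cdot x$ is $\Gamma$-periodic. It is a \emph{subsolution at level $\lambda$} if
\[
    \varphi(|q|)\le\lambda+kV(x)\qquad\text{for all $x$ and all $q\in D^+u(x)$},
\]
where $D^+u$ is the superdifferential.
\end{defn}

By the cell problem and the comparison principle, $\Hb_k(p)\le\lambda$ if and only if there is a subsolution at level $\lambda$ with slope $p$. For $\mu\ge\min\varphi$, put
\[
    R(\mu):=\max\{s\ge0\mid\varphi(s)\le\mu\}.
\]
This function is nondecreasing and upper semicontinuous, and $\varphi(R(\mu))=\mu$. Every subsolution satisfies
\begin{equation}\label{relaxed}
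    |Du|\le R(\lambda+kV)\qquad\text{almost everywhere.}
\end{equation}
We use three observations.
\begin{enumerate}
\item[(F1)] If a Lipschitz function $u$ satisfies~\eqref{relaxed} near $x$, then its local Lipschitz constant at $x$ is at most $R(\lambda+kV(x))$, by upper semicontinuity. Hence~\eqref{relaxed} may be integrated along any segment, and $|q|\le R(\lambda+kV(x))$ for $q\in D^+u(x)$.
\item[(F2)] If $g$ is $1$-Lipschitz near $x$ and decreases at unit rate along a segment starting at $x$, then $|q|=1$ for all $q\in D^+(-g)(x)$. This applies to a distance function at any point where it is positive.
\item[(F3)] If $u(x)\ge v(x)$, then $D^+\max\{u,v\}(x)\subseteq D^+u(x)$.
\end{enumerate}

\subsection{An example in the plane}

Assume the hypotheses of Theorem~\ref{thm:main}, with $d=2$. Rescaling the momentum, we may suppose that $b=1$. Write $a=\cos\alpha$ with $0<\alpha<\pi/2$. By~\eqref{well},
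\[
    R(m)=1,\qquad R(\mu)\uparrow a\quad\text{as $\mu\uparrow m$}.
\]
Fix a small angle $\psi>0$, depending only on $a$, with $\tan(\psi/2)$ rational. Set
\[
    \psi':=\frac{2\psi}{a},\qquad \rho:=1-\Big(1+\frac a2\Big)\frac{\psi}{\sin\alpha}.
\]
For small $\psi$, we have $\alpha+\psi'<\pi/2$ and
\begin{align}
    \rho\,(1-\cos(\alpha+\psi))&>1-a,\label{near}\\
    \rho\sin(\alpha+\psi')&>\sin\alpha,\label{far}\\
    a+\frac{\sin\alpha-\sin\psi}{\sin(\alpha+\psi)}&>(1+a)\rho.\label{room}
\end{align}
Indeed, up to $O(\psi^2)$, the left sides exceed the right sides by $\frac{a(1-a)\psi}{2\sin\alpha}$, $(1-\frac a2)\psi$, and $\frac{a(1+a)\psi}{2\sin\alpha}$, respectively.

Identify $\R^2$ with $\mathbb C$, and let $\theta\in(-\pi,\pi]$ denote the polar angle of $x$. Define
\[
    \omega_1:=e^{-i\psi/2},\qquad\omega_2:=e^{i\psi/2},\qquad\Gamma:=\Z\omega_1+\Z\omega_2,
\]
and the convex sector
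\[
    \Omega:=\{0<|x|<1,\ -\psi/2-\psi'<\theta<\psi/2\}.
\]
We may assume that $\psi/2+\psi'<\pi/16$. The segment $[0,\omega_1]$ passes through $\Omega$, while $[0,\omega_2]$ is one of its sides. For $y\ne\omega_1$, let $\gamma(y)$ be the angle between $y-\omega_1$ and $-\omega_1$. If $y$ makes the angle $\beta\in[0,\pi]$ with $\omega_1$, then
\begin{equation}\label{cone}
    \gamma(y)<\alpha\iff|y|\sin(\alpha+\beta)<\sin\alpha.
\end{equation}

The highways are the edges $[0,\omega_j]+\Gamma$, for $j=1,2$. We need a function which measures progress along both families at once. Let
\[
    K_0:=\{x_1\le-|x_2|\}+\Z(\omega_2-\omega_1),\qquad K_n:=K_0+n\omega_1=K_0+n\omega_2\quad(n\in\Z).
\]
These are nested half-planes with sawtooth boundaries. For $x\in K_{n+1}\setminus K_n$, put
\[
    \zeta(x):=n+\min\big\{1,\ \max\{\dist(x,K_n),\ 1-4\dist(x,\R^2\setminus K_{n+1})\}\big\}.
\]
Then $\zeta$ is $4$-Lipschitz and $\zeta(x+\omega_j)=\zeta(x)+1$. With $r_0:=\frac14\sin(\psi/2)$, it has the following properties.
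\begin{enumerate}
\item[(Z1)] Where $0<\zeta<r_0$, we have $\zeta=\dist(\cdot,K_0)$, and so $|D\zeta|\le1$.
\item[(Z2)] On $\overline{B_{r_0}}$ we have $\zeta(x)\le|x|$, with equality if $|\theta|\le\pi/4$.
\item[(Z3)] We have $\zeta(t\omega_j)=t$ for $0\le t\le1$. Moreover, $\zeta=\dist(\cdot,K_0)>0$ near any $x$ with $\dist(x,[0,\omega_j])<\frac1{100}\dist(x,\Gamma)$.
\end{enumerate}
For (Z1) and (Z2), note that the second term in the maximum is negative within distance $r_0$ of $K_0$. For (Z3), use $\dist(t\omega_j,K_0)=t$ and $\dist(t\omega_j,\R^2\setminus K_1)\ge(1-t)/2$.

Now we define the potential. It depends on a length $\ell\in(0,r_0)$, which is chosen in the proof. Let
\[
    Y_0:=[0,\omega_1]\cup[0,\omega_2]\cup\tfrac\ell2\overline\Omega,\qquad Y:=Y_0+\Gamma.
\]
Take a smooth $\Gamma$-periodic function $\chi\ge0$ whose zero set is $Y$, and write $\nu(s):=\min\{\chi(x)\mid\dist(x,Y)\ge s\}$. Choose a smooth nondecreasing $F_0\colon\R\to[0,\infty)$ with $0<F_0(t)\le\nu(t^2)$ for $0<t\le\ell$. Let $F$ be the smooth $1$-periodic function given by
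\[
    F(t):=\begin{cases}F_0(t)\exp\big(-t^{-3}-(\ell-t)^{-1}\big)&\quad\text{for $0<t<\ell$,}\\0&\quad\text{for $\ell\le t\le1$.}\end{cases}
\]
It is strictly increasing just to the right of $0$, strictly decreasing just to the left of $\ell$, and
\begin{equation}\label{steep}
    \lim_{t\downarrow0}F(rt)/F(t)=0\qquad\text{for $0<r<1$.}
\end{equation}
Finally, let $\xi(\theta)\in[0,1]$ be smooth, equal to $1$ for $|\theta|\le\pi/8$, and supported in $|\theta|<\pi/4$. Define
\[
    V(x):=\chi(x)+\xi(\theta)F(|x|)\qquad\text{for $x\in B_\ell$},
\]
extend this periodically, and put $V:=\chi$ outside $B_\ell+\Gamma$. The potential is smooth, because $F$ is flat at $0$ and $\ell$. It satisfies
\begin{equation}\label{V}
    V=F(\zeta)\quad\text{on $Y$},\qquad V\ge\max\{\chi,F(\zeta)\}\quad\text{on $\R^2$}.
\end{equation}
Only $V\ge F(\zeta)$ needs comment. After a translation, we may assume that $0<\zeta(x)<\ell$ and $|x_2|\le\sin(\psi/2)$. If $|\theta|\le\pi/8$, then $|x|=\zeta(x)$ and $\xi=1$. Otherwise $\pi/8<|\theta|<3\pi/4$, so $\dist(x,Y)\ge|x|\sin(\pi/16)\ge\zeta(x)^2$, and therefore $\chi(x)\ge F(\zeta(x))$.

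Here is the picture behind the construction. Think of the drop of a subsolution along a highway as a toll collected by an opponent. We work at a level slightly below $m$. Outside a small plaza $\varepsilon\Omega$ at each junction, the largest possible toll is given by~\eqref{relaxed}, up to a small error. In the plaza, the toll per unit length is at most $a$ up to radius $\rho\varepsilon$. Beyond that radius, the rate $1$ also becomes available, but the rates between $a$ and $1$ do not. The opponent can then use the rate $1$ only on hills which climb all the way to the rim of the plaza. A hill which crosses the first highway forces a detour, and so raises its toll. However, the only part of the rim close enough to support such a hill lies on the second highway. The hill lowers the second toll by a definite amount before it even reaches the first highway. Thus the opponent can make the whole trade, but not a small fraction of it.

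We now prove Theorem~\ref{thm:main} for $d=2$.

\begin{proof}
The vectors $\omega_1+\omega_2$ and $\omega_2-\omega_1$ are orthogonal and have rationally related lengths, so $\Gamma$ contains a square lattice. Rotations and dilations of space preserve quasiconvexity of $\Hb_k$. It therefore suffices to treat the $\Gamma$-periodic potential above.

Since $\varphi$ is nondecreasing near infinity, we can fix $M>0$ such that
\begin{equation}\label{M}
    \{s\mid\varphi(s)\le\mu\}=[0,R(\mu)]\supseteq[0,20]\qquad\text{for all $\mu\ge m-1+M/2$.}
\end{equation}
For large $k$, the set $\{t\in[0,1]\mid kF(t)\ge M\}$ is an interval $I=[\varepsilon,t^+]$, where $\varepsilon=\varepsilon_k\to0$. Since $F(\ell-\varepsilon^2)>F(\varepsilon)$, we have $\ell-\varepsilon^2<t^+<\ell$. Set
\[
    \lambda_k:=m-kF(\rho\varepsilon),\qquad a_k:=R(\lambda_k),\qquad c(t):=R(\lambda_k+kF(t)).
\]
By~\eqref{steep}, $\lambda_k\to m$ from below, and so $a_k\to a$. We will show that
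\[
    S_k:=\{p\mid\Hb_k(p)\le\lambda_k\}
\]
is not convex. We examine it in the affine coordinates $T=(T_1,T_2)$ given by
\begin{equation}\label{T}
    -p\cdot\omega_j=\int_\varepsilon^1c(t)\,dt+\varepsilon\big(a+T_j(p)\big),\qquad j=1,2.
\end{equation}
We claim that there are $\tau>0$ and $Q\in\R^2$ with $Q_1>0$, depending only on $a$ and $\psi$, for which the following hold.
\begin{enumerate}
\item[(A)] For every small $\delta>0$, there is a choice of $\ell$ such that, for all large $k$, there are $p,p'\in S_k$ with $|T_j(p)|\le13\delta$ and $|T_j(p')-Q_j|\le13\delta$ for $j=1,2$.
\item[(B)] For any choice of $\ell$, if $p_k\in S_k$ and $T(p_k)\to T^*$ along a sequence $k\to\infty$, then $T_1^*\le0$ or $T_2^*<-\tau$.
\end{enumerate}
These imply the theorem. Choose $s\in(0,1)$ with $s|Q_2|\le\tau/2$, and then $\delta$ with $13\delta<\min\{sQ_1,\tau/2\}$. If $S_k$ were convex for arbitrarily large $k$, then a subsequence of the points $(1-s)p+sp'$ would contradict (B).

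For (A), we construct a subsolution with slope $p'$ in six steps.
\begin{enumerate}
\item \emph{The hill.} The point $y_0\in[0,\omega_2]$ with $\gamma(y_0)=\alpha$ satisfies
\[
    |y_0|=\frac{\sin\alpha}{\sin(\alpha+\psi)},\qquad|y_0-\omega_1|=\frac{\sin\psi}{\sin(\alpha+\psi)}.
\]
Move it slightly toward the origin, and then slightly out of $\overline\Omega$. By~\eqref{room}, we obtain $y\in B_1\setminus\overline\Omega$ with $|y-\omega_1|=O(\psi)$ and
\begin{equation}\label{y}
    \gamma(y)<\alpha,\qquad|y-\omega_1|-a-|y|+(1+a)\rho<0.
\end{equation}
For a small $\kappa>0$, let
\[
    f(x):=-a-\kappa+|y-\omega_1|-|x-y|.
\]
The hill $\{x\mid f(x)\ge-a|x|\}$ misses $\overline{B_\rho}$ by~\eqref{y}, and it lies within distance $|y-\omega_1|/(1-a)$ of $y$. As $\psi$ is small, it is a compact subset of $\{|x|>\rho,\ |\theta|<\pi/16\}$. On the first highway,
\[
    f((1-t)\omega_1)+a(1-t)=-\kappa+t(\cos\gamma(y)-a)+O(t^2).
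\]
Fix a small $t>0$ and then $\kappa>0$ so that this is positive. Choose $z$ very close to $(1-t)\omega_1$, on the opposite side of $\R\omega_1$ from $y$. The segment $J:=[z,y]$ then crosses $[0,\omega_1]$ transversally, at an interior point of both. The function $f(x)+a|x|$ is positive at $z$ and increases along $J$ toward $y$, so it is positive on $J$.

Let $d_J$ be the path distance in $\R^2\setminus J$, and put
\[
    v_*:=\max\{f,\ -a\,d_J(0,\cdot)\},\qquad Q_j:=-a-v_*(\omega_j).
\]
Near $J$ the maximum equals $f$, so $v_*$ extends to a $1$-Lipschitz function on $\R^2$. It equals $-a|x|$ for $|\theta|\ge\pi/16$. Since $f(\omega_1)<-a$ and $d_J(0,\omega_1)>1$, we have $Q_1>0$.

\item \emph{The junction.} Let $\zeta_k(x):=\varepsilon^{-1}\zeta(\varepsilon x)$ and $x_0:=(-\delta,0)$. On $\overline{B_1}$, define
\[
    v_k^0(x):=a_k\max\{-\zeta_k(x),\ 2\delta-|x-x_0|\}.
\]
The second term is strictly larger when $|\theta|\le\pi/4$, by (Z2), and when $|x|<\delta/5$, because $|\zeta_k(x)|\le4|x|$. Now put
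\[
    v_k:=\begin{cases}\max\{f,\ a_k(2\delta-d_J(x_0,\cdot))\}&\quad\text{if $|\theta|<\pi/4$,}\\v_k^0&\quad\text{otherwise.}\end{cases}
\]
For small $\delta$ and large $k$, the strict inequalities of Step 1 persist. Thus $v_k=f$ near $J$, while $v_k=v_k^0>f$ outside $\{|x|>\rho,\ |\theta|<\pi/8\}$. In particular, $v_k$ is $4$-Lipschitz.

\item \emph{The offsets.} On the unit circle, regarded as functions of $\theta$, let
\[
    h_*:=v_*+a,\qquad h_k:=v_k+a_k\zeta_k.
\]
The function $h_k$ is $8$-Lipschitz, and it vanishes on a fixed neighborhood of $-\omega_1$ and $-\omega_2$. Also $|h_k-h_*|\le3\delta+o(1)$. For $|\theta|<\pi/4$, this follows from $d_J(0,x_0)=\delta$. Elsewhere, $h_*=0$ and $0\le h_k\le3\delta$ by (Z2).

Choose a smooth function $h$ on the circle, supported in $|\theta|<\pi/4$ and constant near each $\omega_j$, with $|h-h_*|\le\delta$ and $|h'|\le2$. Using a partition of unity, choose $\eta\in C^\infty(\R^2\setminus\Gamma)$ which is constant near each open edge and satisfies
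\[
    \eta(x)=h(x/|x|)\quad\text{on $B_{r_0}\setminus\{0\}$},\qquad\eta(x+\omega_j)=\eta(x)+h(\omega_j).
\]
These conditions are compatible because $h$ vanishes near $-\omega_j$. Let $C\ge1$ bound $|D\eta|$ outside $B_{r_0}+\Gamma$. Neither $h$ nor $\eta$ depends on $\ell$ or $k$, and we now fix $\ell$ so that $C\ell\le\delta$.

Define $\eta_k$ outside $B_\varepsilon+\Gamma$ by modifying $\eta$ on the annulus $\varepsilon\le|x|\le(1+\delta)\varepsilon$, and correspondingly on its translates. There, $\eta_k$ interpolates linearly in $|x|$ from $h_k$ on the inner circle to $h$ on the outer circle. Since $|h_k-h|\le5\delta$, we have $\varepsilon|D\eta_k|\le10$ for large $k$.

\item \emph{The highways.} Let $U\colon\R\to\R$ be the Lipschitz function with $U(0)=0$ whose derivative is $1$-periodic and given by
\[
    U'(t):=\begin{cases}
    a_k&\quad\text{for $t\in[0,1]\setminus I$,}\\
    c(t)-10&\quad\text{for $\varepsilon\le t\le(1+\delta)\varepsilon$,}\\
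    c(t)-\dfrac{4\varepsilon^2}{t^2c(t)}-C\varepsilon&\quad\text{for $(1+\delta)\varepsilon<t\le t^+$.}
    \end{cases}
\]
By~\eqref{M}, $c\ge20$ on $I$, so $U'>0$. Define $p'$ by $p'\cdot\omega_j=-U(1)+\varepsilon h(\omega_j)$. Let $u$ be the function with slope $p'$ such that
\[
    u(x)=\begin{cases}\varepsilon v_k(x/\varepsilon)&\quad\text{for $x\in B_\varepsilon$,}\\-U(\zeta(x))+\varepsilon\eta_k(x)&\quad\text{for $x\notin B_\varepsilon+\Gamma$.}\end{cases}
\]
The formulas agree on $\partial B_\varepsilon$, where $U(\zeta)=a_k\zeta$, so $u$ is Lipschitz.

By~\eqref{steep}, $c(\varepsilon r)\to\infty$ for each $r>1$. Dominated convergence gives
\[
    \int_\varepsilon^{t^+}\frac{4\varepsilon^2}{t^2c(t)}\,dt=4\varepsilon\int_1^{t^+/\varepsilon}\frac{dr}{r^2c(\varepsilon r)}=o(\varepsilon).
\]
Moreover, $c\le R(m+M)$ on $[t^+,\ell]$, which has length at most $\varepsilon^2$, and $c=a_k$ on $[\ell,1]$. Hence
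\[
    \Big|U(1)-a\varepsilon-\int_\varepsilon^1c(t)\,dt\Big|\le(10\delta+C\ell+o(1))\varepsilon.
\]
Since $h_*(\omega_j)=-Q_j$, we get $|T_j(p')-Q_j|\le13\delta$ for large $k$. It remains to check that $u$ is a subsolution at level $\lambda_k$.

\item \emph{Points where $kV>M/2$.} By~\eqref{M} and (F1), it suffices to verify~\eqref{relaxed} on this open set. Inside $B_\varepsilon+\Gamma$, and wherever $\zeta\notin I+\Z$, we have $|Du|\le14$, which is enough. At the remaining points, $|D\zeta|\le1$ by (Z1), and by~\eqref{V} we only need $|Du|\le c(\zeta)$. Up to translation there are four regions.

In the annulus of Step 3, we have $\zeta\le(1+\delta)\varepsilon$, so $|Du|\le(c(\zeta)-10)+10$. If $(1+\delta)\varepsilon<|x|<r_0$ and $|\theta|<\pi/4$, then $\zeta=|x|$ and $D\zeta\perp D\eta$, so
\[
    |Du|^2\le\Big(c(\zeta)-\frac{4\varepsilon^2}{\zeta^2c(\zeta)}\Big)^2+\frac{4\varepsilon^2}{\zeta^2}\le c(\zeta)^2.
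\]
In the rest of $B_{r_0}$, we have $D\eta_k=0$. Outside $B_{r_0}+\Gamma$, we have $|Du|\le U'(\zeta)+C\varepsilon\le c(\zeta)$.

\item \emph{Points where $kV\le M/2$.} Let $x$ be such a point, and let $q\in D^+u(x)$. Since $k\nu(\varepsilon^2)\ge kF(\varepsilon)=M$, it follows from~\eqref{V} that
\begin{equation}\label{low}
    \dist(x,Y)<\varepsilon^2,\qquad\zeta(x)\notin I+\Z.
\end{equation}
If $|q|=a_k$, then $\varphi(|q|)=\lambda_k$ and we are done.

Suppose first that $x\notin B_\varepsilon+\Gamma$, and translate so that $\dist(x,Y_0)<\varepsilon^2$. By (Z2) and~\eqref{low}, $|x|>t^+$, so $x$ is within $\varepsilon^2$ of an edge $[0,\omega_j]$. Near $x$, the offset $\eta_k$ is constant and $U'(\zeta)=a_k$. By (Z3), $u+a_k\dist(\cdot,K_0)$ is constant near $x$. This also holds if $|x-\omega_j|=\varepsilon$, since $v_k=-a_k\zeta_k$ near $-\omega_j$. Thus $|q|=a_k$ by (F2).

Otherwise, translate so that $x=\varepsilon x'$ with $x'\in B_1$. The points $\varepsilon x_0$ and $\varepsilon y$ are at distance of order $\varepsilon$ from $Y$, so $x'\notin\{x_0,y\}$. We apply (F3) to a term which attains the maximum defining $v_k(x')$. If that term is $f$, then $|q|=1$, $|x'|>\rho$ and $|\theta|<\pi/8$, so
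\[
    \varphi(|q|)=m=\lambda_k+kF(\rho\varepsilon)\le\lambda_k+kV(x).
\]
If it is one of the terms measuring distance from $x_0$, then $|q|=a_k$ by (F2). If it is $-a_k\zeta_k$, then $|x'|\ge\delta/5$ and $|\theta|>\pi/4$. In that case $x$ is within $\varepsilon^2$ of an edge $[-\omega_j,0]$, and $|q|=a_k$ by (Z3) and (F2).
\end{enumerate}
We have shown that $p'\in S_k$. To obtain $p$, repeat Steps 3--6 without the hill, taking $v_*(x)=-a|x|$, $v_k=v_k^0$, $h=0$, $\eta=0$, and the same $C$ and $\ell$. This proves (A).

Next, we prove (B). Using~\eqref{near}, fix $\tau>0$ with
\begin{equation}\label{tau}
    \rho\,(1-\cos(\alpha+\psi))>1-a+2\tau.
\end{equation}
Suppose for contradiction that $T_1^*>0$ and $T_2^*\ge-\tau$. Let $u_k$ be a subsolution at level $\lambda_k$ with slope $p_k$, and put $w_k(x):=\varepsilon^{-1}(u_k(\varepsilon x)-u_k(0))$. By (F1), (Z3) and~\eqref{V},
\[
    u_k(\varepsilon\omega_j)-u_k(\omega_j)\le\int_\varepsilon^1c(t)\,dt.
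\]
In view of~\eqref{T}, this says that $w_k(\omega_j)\le-a-T_j(p_k)$.

In $\Omega$, the function $w_k$ is a viscosity subsolution of
\[
    \varphi(|Dw_k|)\le\lambda_k+kF(\varepsilon|x|).
\]
The right side is at most $m+M$. It is less than $m$ for $|x|<\rho$, and it converges to $m$ locally uniformly by~\eqref{steep}. So a subsequence of $w_k$ converges uniformly on $\overline\Omega$, and by stability the limit $w$ is a viscosity subsolution of $\varphi(|Dw|)\le m$. Thus $w$ is $1$-Lipschitz on $\overline\Omega$, it is $a$-Lipschitz on $\overline\Omega\cap\overline{B_\rho}$, and
\begin{equation}\label{gap}
    |q|\notin(a,1)\qquad\text{for all $x\in\Omega$ and $q\in D^+w(x)$.}
\end{equation}
Furthermore,
\[
    w(0)=0,\qquad w(\omega_1)<-a,\qquad w(\omega_2)\le-a+\tau.
\]

Consider the relatively closed set
\[
    E:=\{x\in\Omega\mid w(y)=w(x)+|x-y|\text{ for some $y\in\partial\Omega$}\}.
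\]
We claim that $w$ is locally $a$-Lipschitz in $\Omega\setminus E$. The argument is a comparison with cones, in the manner of Crandall--Evans--Gariepy~\cite{CEG}. If the claim fails, then by~\eqref{gap} there is a point $x\in\Omega\setminus E$ of differentiability with $|Dw(x)|=1$. By compactness, there is $\sigma\in(a,1)$ such that $w(y)-\sigma|y-x|<w(x)$ for all $y\in\partial\Omega$. On the other hand, $w-\sigma|\cdot-x|$ exceeds $w(x)$ somewhere near $x$. Its maximum is therefore attained in $\Omega\setminus\{x\}$. There, $D^+w$ contains a vector of length $\sigma$, contrary to~\eqref{gap}.

Now let $G(t):=w(t\omega_1)+at$, so that $G(0)=0>G(1)$. Before $G$ first reaches the negative level $\max\{G(1),-\tau\}$, there is a time $t\in(0,1)$ with $G'(t)<0$. By the claim, $x:=t\omega_1$ belongs to $E$. So there is $y\in\partial\Omega$ with
\begin{equation}\label{ray}
    w(y)=w(x)+|x-y|,\qquad\text{where}\quad w(x)>w(\omega_1)+a(1-t)\quad\text{and}\quad w(x)>-at-\tau.
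\end{equation}
It follows that
\[
    |y-\omega_1|\ge w(y)-w(\omega_1)>|y-x|+a(1-t).
\]
In particular $y\ne\omega_1$. Convexity of the norm gives $|y-x|\ge|y-\omega_1|-(1-t)\cos\gamma(y)$, and hence $\gamma(y)<\alpha$. There are four places where $y$ could lie.
\begin{enumerate}
\item If $|y|<\rho$, then $w$ is $a$-Lipschitz on a nontrivial part of $[x,y]$. This contradicts the equality in~\eqref{ray}.
\item If $|y|=1$, then $y$ makes an angle $\beta\le\psi'$ with $\omega_1$, and $\sin(\alpha+\beta)\ge\sin\alpha$. This contradicts~\eqref{cone}.
\item If $|y|\ge\rho$ and $y$ lies on the side $\theta=-\psi/2-\psi'$, then~\eqref{far} contradicts~\eqref{cone}.
\item Otherwise, $y=r\omega_2$ with $\rho\le r\le1$. The Cauchy--Schwarz inequality gives
\[
    |x-y|\ge(t-r\cos\psi)\cos\alpha+r\sin\psi\sin\alpha=at-r\cos(\alpha+\psi).
\]
Combining this with~\eqref{ray} and the bound on $w(\omega_2)$, we find
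\[
    -\tau-r\cos(\alpha+\psi)<w(y)\le w(\omega_2)+1-r\le1-a+\tau-r.
\]
This contradicts~\eqref{tau}, since $r\ge\rho$.
\end{enumerate}
Every case is impossible, so (B) holds.
\end{proof}

\subsection{Higher dimensions}

The remaining cases of Theorem~\ref{thm:main} reduce to the planar one.

\begin{proof}
Take the planar potential, rotated and dilated to be $\Z^2$-periodic, and regard it as a function of the first two coordinates in $\R^d$. A solution of the planar cell problem at $p\in\R^2$ also solves the $d$-dimensional cell problem at $(p,0)$. The restriction of $\Hb_k$ to $\R^2\times\{0\}$ is therefore the planar effective Hamiltonian, which is not quasiconvex for large $k$.
\end{proof}

\subsection{Profiles which admit no example}

The construction used a well of $\varphi$ lying beyond its global minimum. Theorem~\ref{thm:positive} says that such a well is necessary, and we prove it by Perron's method~\cite{Ishii}.

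\begin{proof}
If $\lambda<\min\varphi$, then no Lipschitz function is a subsolution near a zero of $V$, so $\{\Hb_k\le\lambda\}$ is empty. Let $\lambda\ge\min\varphi$, so that $R(\lambda+kV)\ge s_*$. The slopes of functions satisfying~\eqref{relaxed} form a convex set which contains $\{\Hb_k\le\lambda\}$. We show that the two sets are equal.

Let $u$ have slope $p$ and satisfy~\eqref{relaxed}, and let $x_*$ be a maximum point of $V$. Consider all Lipschitz functions which satisfy~\eqref{relaxed} and agree with $u$ on $x_*+\Z^d$. This family is uniformly Lipschitz, and it is closed under minima and locally uniform limits. It therefore has a least element $v$. The family is also invariant under $g\mapsto g(\cdot+z)-p\cdot z$ for $z\in\Z^d$, so $v$ has slope $p$.

Let $q\in D^+v(x)$. By (F1), $|q|\le R(\lambda+kV(x))$. If $|q|\ge s_*$, then $\varphi(|q|)\le\lambda+kV(x)$ by monotonicity. If $|q|<s_*$ and $x\in x_*+\Z^d$, then
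\[
    \varphi(|q|)\le\max_{[0,s_*]}\varphi\le\varphi(s_*)+k\osc V\le\lambda+kV(x).
\]
Finally, suppose that $|q|<s_*$ and $x\notin x_*+\Z^d$. Put $\sigma:=s_*-|q|$. For small $r>0$, the $s_*$-Lipschitz function
\[
    g(x'):=v(x)+q\cdot(x'-x)+\sigma|x'-x|-\sigma r/2
\]
exceeds $v$ on $\partial B_r(x)$, while $g(x)<v(x)$. Replacing $v$ by $\min\{v,g\}$ in $B_r(x)$ contradicts minimality. Hence $v$ is a subsolution, and $\Hb_k(p)\le\lambda$.
\end{proof}

It remains to deduce Corollary~\ref{cor:dichotomy}.

\begin{proof}
Let $b$ be the last local minimizer of $\varphi$, and let $m:=\varphi(b)$. Then $\varphi$ is strictly increasing on $[b,\infty)$. If $m=\min\varphi$, apply Theorem~\ref{thm:positive}. Otherwise, let $a$ be the largest $s<b$ with $\varphi(s)\le m$. Then $a>0$, $\varphi(a)=m$, and $\varphi>m$ on $(a,b)$. Since the local minima have distinct values, $a$ is not a local minimizer, so $\varphi<m$ just to the left of $a$. Thus~\eqref{well} holds, and Theorem~\ref{thm:main} applies.
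\end{proof}

\begin{thebibliography}{9}
\bibitem{ATY1} S.~N. Armstrong, H.~V. Tran, and Y.~Yu, \emph{Stochastic homogenization of a nonconvex Hamilton--Jacobi equation}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1507--1524.
\bibitem{ATY2} S.~N. Armstrong, H.~V. Tran, and Y.~Yu, \emph{Stochastic homogenization of nonconvex Hamilton--Jacobi equations in one space dimension}, J. Differential Equations \textbf{261} (2016), 2702--2737.
\bibitem{Cooperman} W.~Cooperman, \emph{Slow periodic homogenization for Hamilton--Jacobi equations}, arXiv preprint, 2023.
\bibitem{CEG} M.~G. Crandall, L.~C. Evans, and R.~F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 123--139.
\bibitem{Hedlund} G.~A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. (2) \textbf{33} (1932), 719--739.
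\bibitem{Ishii} H.~Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. \textbf{55} (1987), 369--384.
\bibitem{LPV} P.-L. Lions, G.~Papanicolaou, and S.~R.~S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.
\bibitem{QTY} J.~Qian, H.~V. Tran, and Y.~Yu, \emph{Min-max formulas and other properties of certain classes of nonconvex effective Hamiltonians}, Math. Ann. \textbf{372} (2018), 91--123.
\bibitem{Tran} H.~V. Tran, \emph{Hamilton--Jacobi Equations: Theory and Applications}, Graduate Studies in Mathematics 213, American Mathematical Society, 2021.
\end{thebibliography}
\end{document}
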